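# Quantum Galois theory in positive characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $V$ be a central simple vertex algebra over an arbitrary field, and let $G$ be a finite group scheme acting faithfully on $V$. We prove a duality between $G$ and $V^G$ and classify the vertex subalgebras between $V^G$ and $V$, with no assumption of complete reducibility. For a finite group of order divisible by the characteristic $p$, the classical Galois correspondence holds for every $V$ exactly when the Sylow $p$-subgroups have order $p$ and are self-normalizing. For self-dual $V$ of permutation type we give the correspondence that replaces it.

## 1 Introduction

Quantum Galois theory describes the vertex subalgebras of a simple vertex algebra $V$ which contain the invariants $V^G$ of a group of automorphisms. We call these subalgebras *intermediate*. Over $\mathbb C$, and for finite $G$, they are the algebras $V^K$ with $K\le G$. This was shown for some classes of groups by Dong and Mason [DM1], and in general by Hanaki, Miyamoto and Tambara [HMT], using the duality theorem of Dong, Li and Mason [DLM]. The theory now covers compact and reductive groups [DM2], [CGG], vertex algebras without a conformal vector [DRY], and actions of fusion categories [DNRX].

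All of this work is in characteristic zero and rests on complete reducibility. Vertex algebras in characteristic $p$ arise in modular moonshine [BR], [C] and in connection with Chevalley groups [GL], and their representation theory is under active development [Gr]. In these applications $p$ usually divides the order of the group. In this paper we determine what becomes of the duality theorem and the Galois correspondence in this modular case, of which we know no earlier treatment. We allow any finite group scheme, so restricted Lie algebras of derivations are included.

We assume that $V$ is *central simple* over a field $k$. This means that $V$ is irreducible as a module over itself and that only the scalars commute with all its modes. Every simple $\mathbb N$-graded vertex algebra with $V_0=k\mathbf 1$ has this property (Lemma 2.1).

The duality is Theorem 2.6. It embeds the category of finite-dimensional $G$-modules, contravariantly and fully faithfully, in the category of $V^G$-modules, and it takes irreducible modules to irreducible modules. In particular the commutant of $V^G$ on $V$ is the group algebra $kG$.

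The Galois correspondence is Theorem 3.1. For a subgroup scheme $K$, let $\Lambda_K$ be a nonzero left integral of $kK$. For a finite group it is the sum of the elements. Every intermediate subalgebra $W$ satisfies
$$(*)\qquad\qquad \Lambda_KV\subset W\subset V^K$$
for a unique $K$. Subgroup schemes correspond to those $W$ which are *saturated*, an intrinsic condition, and the remaining $W$ are read off from the Tate cohomology algebras $V^K/\Lambda_KV$. These extra subalgebras do occur, and Theorem 3.3 says for exactly which finite groups.

More is true when $V$ is self-dual, as the moonshine module is in every characteristic. Then the multiplicity space of each indecomposable summand of $V$ is an irreducible $V^G$-module (Theorem 4.3). If $V$ is also of permutation type, the intermediate subalgebras are described by certain equivalence relations on $G$-sets (Theorem 4.4). For a cyclic group of order $p^n$ there are $C_0+C_1+\cdots+C_n$ such systems of relations, where $C_j$ is the $j$th Catalan number, although there are only $n+1$ subgroups.

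We use several known ideas. Realizing equivariant linear maps by modes of invariant vectors is the technique of [DLM, Lemma 2.2]. In place of complete reducibility we use the trace map, as in Higman's criterion, and in Section 4 an explicit equivariant splitting. The passage from a subalgebra to its matrix coefficients follows [HMT]. The form of $(*)$ and the notion of saturation have counterparts in Kharchenko's Galois theory of prime rings [K].

Section 2 contains the duality theorem and Section 3 the Galois correspondence. Section 4 treats the self-dual case.

## 2 The main theorem

Let $k$ be a field. Vertex algebras over $k$ are as in [B]. We write $Y(a,z)=\sum a_nz^{-n-1}$ and $D^{(n)}a=a_{-n-1}\mathbf 1$. Subalgebras contain $\mathbf 1$.

**Lemma 2.1** *Let $V=\bigoplus_{n\ge0}V_n$ be a graded vertex algebra with $V_0=k\mathbf 1$, and let $J$ be the largest graded submodule contained in $V_{>0}$. Then $J$ is an ideal and $V/J$ is central simple.*

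**Proof:** Since $a_mD^{(n)}=\sum_j\binom mjD^{(n-j)}a_{m-j}$, the space $\sum_nD^{(n)}J$ is a graded submodule inside $V_{>0}$. It therefore equals $J$, and $J$ is an ideal by skew symmetry. We may now assume $J=0$.

Let $v\neq0$ have top component of weight $d$. That component generates a graded submodule containing $\mathbf 1$. Hence $xv=\mathbf 1$ for some operator $x$ of degree $-d$ in the algebra generated by the modes, and $V$ is irreducible.

Suppose $\phi\ne0$ commutes with the modes, and take $v=\phi(\mathbf 1)$. If $d>0$ then $\mathbf 1=xv=\phi(x\mathbf 1)=0$, which is absurd. So $v\in k\mathbf 1$ and $\phi$ is a scalar. $\square$

From now on $V$ is central simple. For a subspace $U\subset V$ put $\hat U=U\otimes k[t,t^{-1}]$, with $a\otimes t^n$ acting on $V$ as $a_n$.

We need the following consequence of associativity ([LL, Proposition 4.5.7]), whose proof involves only integer coefficients. If $l,m\ge0$ are such that $a_nv=0$ for $n\ge l$ and $b_nv=0$ for $n>s+m$, then
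$$a_rb_sv=\sum_{i=0}^m\sum_{j=0}^l\binom{r-l}{i}\binom lj\,(a_{r-l-i+j}b)_{s+l+i-j}\,v.\tag{2.1}$$

**Lemma 2.2** *For every finite-dimensional subspace $E\subset V$, the restriction map $\pi_E:\hat V\to\operatorname{Hom}(E,V)$ is surjective.*

**Proof:** By the Jacobson density theorem, each linear map $E\to V$ is the restriction of a linear combination of products of modes. In (2.1) we can choose $l$ and $m$ to work for all $v\in E$. By induction on its length, a product of modes then agrees on $E$ with an element of $\hat V$. $\square$

The next lemma is known over $\mathbb C$ (see [DM1], [L]).

**Lemma 2.3** *The map $V\otimes V\to V((z))$, $a\otimes b\mapsto Y(a,z)b$, is injective.*

**Proof:** Suppose $\sum_iY(a^i,z)b^i=0$ with the $b^i$ linearly independent. For $c\in V$, locality shows that a power of $z-w$ annihilates $\sum_iY(a^i,z)Y(c,w)b^i$. This series lies in $V((z))((w))$, where multiplication by $z-w$ is injective. Thus $\sum_iY(a^i,z)xb^i=0$ for all $x\in\hat V$. Choose $x$ with $xb^i=\delta_{ij}\mathbf 1$. Then $Y(a^j,z)\mathbf 1=0$, so $a^j=0$. $\square$

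Let $G$ be a finite group scheme over $k$, and let $H=kG$ be the dual of its coordinate ring. This is a finite-dimensional cocommutative Hopf algebra. We write $\Delta h=\sum h_1\otimes h_2$ for the coproduct, $\epsilon$ for the counit and $S$ for the antipode. The Hopf subalgebras of $H$ are the algebras $kK$ of the closed subgroup schemes $K$. We put $kK^+=kK\cap\ker\epsilon$.

We assume that $G$ acts on $V$. That is, $V$ is an $H$-module with
$$h\mathbf 1=\epsilon(h)\mathbf 1,\qquad h(a_nb)=\sum(h_1a)_n(h_2b).$$
We also assume that the action is faithful, meaning that no nontrivial subgroup scheme acts trivially.

Fix a nonzero $\Lambda_K\in kK$ with $h\Lambda_K=\epsilon(h)\Lambda_K$ for all $h\in kK$, and put $\Lambda=\Lambda_G$. We use three standard facts.

**(H1)** The map $F:H^*\to H$, $F(c)=\sum c(S\Lambda_2)\Lambda_1$, is bijective (Larson–Sweedler; [M, Theorem 2.1.3]).

**(H2)** $H$ is a free right $kK$-module ([M, Theorem 3.1.5]).

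**(H3)** The map $K\mapsto H\,kK^+$ is an isomorphism of ordered sets from the subgroup schemes of $G$ onto the left ideals of $H$ which are coideals (Newman [N]).

Computing $\sum h_1\Lambda_1\otimes S(h_2\Lambda_2)h_3$ in two ways gives $\sum h\Lambda_1\otimes S\Lambda_2=\sum\Lambda_1\otimes(S\Lambda_2)h$. Hence
$$hF(c)=F(c^h),\qquad\text{where } c^h(x)=c(xh).\tag{2.2}$$

**Proposition 2.4** *For every subalgebra $W\subset V$ there is a largest subgroup scheme $K$ fixing $W$ pointwise, and the annihilator of $W$ in $H$ is $H\,kK^+$. In particular $V$ is a faithful $H$-module.*

**Proof:** The annihilator $I$ is a left ideal, and $\epsilon(I)=0$ because $\mathbf 1\in W$. For $h\in I$ and $a,b\in W$ we have $\sum Y(h_1a,z)h_2b=0$. By Lemma 2.3, $\Delta h$ annihilates $W\otimes W$. Since $H/I$ embeds in $\operatorname{Hom}(W,V)$, it follows that $\Delta h\in I\otimes H+H\otimes I$. So $I$ is a coideal, and (H3) gives the first assertion. For the second take $W=V$. $\square$

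We write $K=\operatorname{Gal}(V/W)$.

Let $M$ be a finite-dimensional $G$-module. Then $H$ acts on $\operatorname{Hom}(M,V)=V\otimes M^*$ by $(h\phi)(m)=\sum h_1\phi(S(h_2)m)$. The invariants form the space $\operatorname{Hom}_G(M,V)$. The modes of $V^G$ commute with $H$, so this space is a $V^G$-module, and it has the submodule
$$V_M=\Lambda\operatorname{Hom}(M,V).$$
If $f:N\to M$ is a $G$-map then $(\Lambda\phi)\circ f=\Lambda(\phi\circ f)$.

For $\xi\in M^*$ and $m\in M$ define $c_{\xi,m}\in H^*$ by $c_{\xi,m}(h)=\xi(hm)$. Then
$$\big(\Lambda(v\otimes\xi)\big)(m)=F(c_{\xi,m})\,v\qquad(v\in V).\tag{2.3}$$
As $F$ is injective and $H$ acts faithfully, we obtain:
$$\text{if }\xi(m)\ne0,\text{ then }\big(\Lambda(v\otimes\xi)\big)(m)\neq0\text{ for some }v\in V.\tag{2.4}$$

For $a\in V^K$ we have $a_n\Lambda_Kv=\Lambda_K(a_nv)$ and $(\Lambda_Kv)_na=\Lambda_K(v_na)$. Thus $\Lambda_KV$ is a nonzero ideal of $V^K$. Put $T=\Lambda V$.

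**Lemma 2.5** *If $E\subset V$ is a finite-dimensional $G$-submodule, then $\pi_E(\hat T)=V_E$.*

**Proof:** We have $\sum h_1\big(a_nS(h_2)e\big)=(ha)_ne$, so $\pi_E$ is a $G$-map. Apply $\Lambda$ to the surjection of Lemma 2.2. $\square$

**Theorem 2.6** *Let $M$ and $N$ be finite-dimensional $G$-modules.*

*(1) If $M$ is irreducible, then $V_M$ is an irreducible $V^G$-module. It lies in every nonzero submodule of $\operatorname{Hom}_G(M,V)$.*

*(2) Composition gives an isomorphism $\operatorname{Hom}_G(N,M)\to\operatorname{Hom}_{V^G}(V_M,V_N)$. In particular $V_M\cong V_N$ only if $M\cong N$.*

*(3) As a $V^G$-module, $V$ has a finite filtration each of whose factors is either annihilated by $T$ or isomorphic to $V_M$ with $M$ irreducible. The module $V_M$ occurs as often as $M$ occurs in a composition series of $H$.*

**Proof:** (1) By (2.4), $V_M\neq0$. A nonzero $f\in\operatorname{Hom}_G(M,V)$ is injective. So every linear map $\psi:M\to V$ has the form $\phi\circ f$, with $\phi$ defined on $E=f(M)$. By Lemma 2.5, $\Lambda\psi=(\Lambda\phi)\circ f$ belongs to $\hat Tf$. Conversely $(\Lambda a)_n\circ f=\Lambda(a_n\circ f)$. Hence
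$$\hat Tf=V_M,\tag{2.5}$$
which proves (1).

(2) By (2.4) there are $f_1,\dots,f_r\in V_M$ such that $f=(f_i):M\to V^r$ is injective. This shows that the map in (2) is injective. As in (1), the $f_i$ generate $V_M$.

Let $\alpha:V_M\to V_N$ be a $V^G$-map. Put $g_i=\alpha(f_i)$ and $g=(g_i):N\to V^r$. Choose a finite-dimensional $G$-submodule $E$ containing the images of all $f_i$ and $g_i$.

Let $\xi\in(E^r)^*$ vanish on $f(M)$, and let $v\in V$. By Lemma 2.5 the map $\Lambda(v\otimes\xi):E^r\to V$ is given by elements $x_1,\dots,x_r\in\hat T$. It vanishes on $f(M)$, so $\sum x_if_i=0$. Applying $\alpha$ gives $\sum x_ig_i=0$, that is, $\Lambda(v\otimes(\xi\circ g))=0$. Since $v$ is arbitrary, (2.4) gives $\xi\circ g=0$.

Therefore $g(N)\subset f(M)$, and $g=f\circ\theta$ for a $G$-map $\theta:N\to M$. Now $\alpha$ agrees with composition with $\theta$ on the generators $f_i$, hence everywhere.

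(3) Take a composition series $0=L_0\subset\cdots\subset L_r=H$ of left ideals, and put $V^{(i)}=\{v\in V\mid L_iv=0\}$. Let $M=L_i/L_{i-1}$. The rule $v\mapsto(h\mapsto hv)$ embeds $V^{(i-1)}/V^{(i)}$ in $\operatorname{Hom}_G(M,V)$.

The image contains $V_M$. Indeed, a linear map $M\to V$ extends to a linear map $\psi$ on $H/L_{i-1}$, and we may take $v=(\Lambda\psi)(1)$. By (2.5), $T$ annihilates $\operatorname{Hom}_G(M,V)/V_M$ and does not annihilate $V_M$. Refining the filtration accordingly proves (3). $\square$

If $H$ is semisimple then $V_M=\operatorname{Hom}_G(M,V)$. If moreover $k$ is algebraically closed, the theorem becomes the familiar decomposition $V=\bigoplus_M M\otimes V_M$.

**Corollary 2.7** *We have $\operatorname{End}_{V^G}V=H$. The automorphisms of $V$ which fix $V^G$ pointwise form the group $G(k)$. The derivations of $V$ which vanish on $V^G$ form the Lie algebra of $G$.*

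**Proof:** By (2.3) and (H1), $V_H=\operatorname{Hom}_G(H,V)=V$. So the first assertion is part (2) with $M=N=H$.

An automorphism $\sigma$ fixing $V^G$ therefore lies in $H$. By Lemma 2.3, $\Delta\sigma-\sigma\otimes\sigma$ annihilates the faithful $H\otimes H$-module $V\otimes V$. Thus $\sigma$ is group-like. In the same way, a derivation vanishing on $V^G$ is a primitive element of $H$. The converses are clear. $\square$

## 3 Galois correspondence

Call a subalgebra $W\subset V$ *saturated* if it has the following property: whenever $v\in V$ and $Y(v,z)w\in W((z))$ for some nonzero $w\in W$, we have $v\in W$.

**Theorem 3.1** *Let a finite group scheme $G$ act faithfully on a central simple vertex algebra $V$.*

*(1) If $W$ is intermediate and $K=\operatorname{Gal}(V/W)$, then $\Lambda_KV\subset W\subset V^K$.*

*(2) The map $W\mapsto(K,W/\Lambda_KV)$ is a bijection from the intermediate subalgebras to the pairs $(K,B)$, where $K$ is a subgroup scheme and $B$ is a subalgebra of $V^K/\Lambda_KV$ containing the image of $V^G$. This quotient may be zero.*

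*(3) The map $K\mapsto V^K$ is an order-reversing bijection from the subgroup schemes of $G$ to the saturated intermediate subalgebras.*

*(4) The simple intermediate subalgebras are the $V^K$ with $\mathbf 1\in\Lambda_KV$. If $G$ preserves an $\mathbb N$-grading with $V_0=k\mathbf 1$, this condition holds exactly when $kK$ is semisimple.*

**Proof:** (1) Only the first inclusion needs proof. Let $c=F^{-1}(\Lambda_K)$. By (2.2), $c^h=\epsilon(h)c$ for $h\in kK$. So $c$ vanishes on $H\,kK^+$, which is the annihilator of $W$. As $H$ is finite-dimensional, $c$ is a finite sum $\sum_ic_{\xi_i,w_i}$ with $w_i\in W$ and $\xi_i\in V^*$.

Restrict the $\xi_i$ to $E=\sum_iHw_i$. For $v\in V$, (2.3) gives
$$\Lambda_Kv=\sum_i\big(\Lambda(v\otimes\xi_i)\big)(w_i).$$
By Lemma 2.5 the right side lies in $\hat TW$, which is contained in $W$.

(2) Since $H$ acts faithfully, the annihilator of $\Lambda_KV$ is $\{h\mid h\Lambda_K=0\}$. By (H2) this is $H\,kK^+$, which also annihilates $V^K$. Consequently every subalgebra between $\Lambda_KV$ and $V^K$ has Galois group $K$. Together with (1), this proves (2).

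(3) We have just seen that $\operatorname{Gal}(V/V^K)=K$. Suppose $0\ne w\in V^K$ and $Y(v,z)w\in V^K((z))$. For $h\in kK^+$ we get $Y(hv,z)w=hY(v,z)w=0$, so $hv=0$ by Lemma 2.3. Thus $V^K$ is saturated.

Conversely let $W$ be saturated and intermediate, with Galois group $K$. Choose a nonzero $w$ in the ideal $\Lambda_KV$ of $V^K$. By (1), $w\in W$ and $Y(v,z)w\in W((z))$ for all $v\in V^K$. Hence $W=V^K$.

(4) If $W$ is simple, it equals its nonzero ideal $\Lambda_KV$. Then $\mathbf 1\in\Lambda_KV$, and so $\Lambda_KV=V^K$. Conversely, if $\Lambda_KV=V^K$, then $V^K$ is irreducible over itself by Theorem 2.6(1), applied to $K$ and its trivial module.

In the graded case, $\mathbf 1\in\Lambda_KV$ means that $\epsilon(\Lambda_K)\ne0$. By Maschke's theorem ([M, Theorem 2.2.1]) this is equivalent to semisimplicity of $kK$. $\square$

Taking for $H$ a restricted enveloping algebra gives an analogue of Jacobson's theorem on purely inseparable field extensions.

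**Corollary 3.2** *Let $k$ have characteristic $p$, and let $\mathfrak g$ be a finite-dimensional Lie algebra of derivations of $V$ which is closed under $p$th powers. Then $\mathfrak h\mapsto V^{\mathfrak h}$ is a bijection from the restricted subalgebras of $\mathfrak g$ to the saturated subalgebras of $V$ containing $V^{\mathfrak g}$.*

The smallest intermediate subalgebra with Galois group $K$ is $V^G+\Lambda_KV$. So every intermediate subalgebra is a fixed-point algebra if and only if
$$V^K=V^G+\Lambda_KV\quad\text{for all }K.\tag{3.1}$$

**Theorem 3.3** *Let $G$ be a finite group and let $k$ have characteristic $p>0$. The following are equivalent.*

*(a) For every central simple $V$ with a faithful action of $G$, the map $K\mapsto V^K$ is a bijection from the subgroups of $G$ to all the intermediate subalgebras.*

*(b) Either $p\nmid|G|$, or the Sylow $p$-subgroups of $G$ have order $p$ and are self-normalizing.*

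**Proof:** Assume (b). Equation (3.1) is clear if $p\nmid|K|$, so let $p$ divide $|K|$.

For $g\notin K$ the group $K_g=K\cap gKg^{-1}$ has order prime to $p$. Otherwise it contains a Sylow subgroup $P$ of $G$. Then $P$ and $g^{-1}Pg$ are conjugate in $K$, and $N_G(P)=P$ forces $g\in K$.

Now let $v\in V^K$. Grouping the cosets of $K$ into double cosets gives
$$\sum_{g\in G/K}gv=v+\sum_{KgK\neq K}|K_g|^{-1}\Lambda_K(gv).$$
The left side lies in $V^G$, so (3.1) holds.

Assume that (b) fails. Then $G$ has a subgroup $K$ of order $p$ and an element $g\in N_G(K)\setminus K$. Let $X=G/K\sqcup G$. Form the level one Heisenberg vertex algebra over $k$ on weight one generators $e_x$, $x\in X$, with $(e_x)_1e_y=\delta_{xy}\mathbf 1$. Let $V$ be its central simple quotient, given by Lemma 2.1. The $e_x$ form a basis of $V_1$, and $G$ acts faithfully on $V$ by permuting them.

Let $\lambda\in V_1^*$ be the coefficient of $e_K$ minus the coefficient of $e_{gK}$. It vanishes on $V_1^G$. It is $K$-invariant and $|K|=p$, so it also vanishes on $\Lambda_KV_1$. But $e_K\in V^K$ and $\lambda(e_K)=1$. Thus (3.1) fails. $\square$

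## 4 The self-dual case

In this section $V=\bigoplus_{n\ge0}V_n$, each $V_n$ is finite-dimensional and $G$-stable, and $V_0=k\mathbf 1$. We use self-duality in the following form.

**(S)** For each $n$ there is a $G$-map $\iota$ from $V_n^*$ to the elements of degree $-n$ in $\hat V$ such that $\iota(\xi)v=\xi(v)\mathbf 1$ for all $v\in V_n$.

By Lemma 2.1, (S) implies that $V$ is central simple.

For example, take a complex vertex operator algebra of CFT type with an integral form $V_{\mathbb Z}$ on which the normalized invariant bilinear form is unimodular. For $a,v$ of weight $n$ we have
$$(a,v)\mathbf 1=(-1)^n\sum_{j\ge0}\big(L(1)^ja/j!\big)_{2n-1-j}\,v.$$
The operator $L(1)^j/j!$ is adjoint to $D^{(j)}$, so it preserves $V_{\mathbb Z}$. Hence (S) holds for $V_{\mathbb Z}\otimes k$ and any finite group of automorphisms preserving $V_{\mathbb Z}$. By [C], the moonshine module has such a form, invariant under the Monster. We denote its base change to $k$ by $V^\natural_k$.

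We assume (S) from now on, and write $V_{\le n}=\bigoplus_{m\le n}V_m$.

**Proposition 4.1** *For $E=V_{\le n}$ the map $\pi_E$ has a $G$-equivariant section. In particular every $G$-map $E\to V$ is the restriction of a linear combination of modes of $V^G$.*

**Proof:** Let $a\in V_d$ and $\xi\in V_j^*$ with $j\le n$. Write $\iota(\xi)$ as a sum of terms $b\otimes t^s$ with $b$ homogeneous, so that $s=\operatorname{wt}b+j-1$. On $E$, formula (2.1) applies to each product $a_{-1}b_s$ with $l=d+n$ and $m=n$. Its coefficients depend only on the weights, and the products in $V$ are $G$-maps. We thus obtain a $G$-map
$$\sigma:\operatorname{Hom}(E,V)=\bigoplus_{d\ge0,\ j\le n}V_d\otimes V_j^*\longrightarrow\hat V$$
such that $\sigma(a\otimes\xi)$ agrees with $a_{-1}\iota(\xi)$ on $E$.

This operator vanishes on $V_i$ for $i<j$ and equals $a\otimes\xi$ on $V_j$. So $\pi_E\sigma$ is unitriangular with respect to $j$, and hence invertible. The map $\sigma(\pi_E\sigma)^{-1}$ is the required section. It takes $G$-maps to $G$-invariant elements of $\hat V$. $\square$

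**Lemma 4.2** *For $E=V_{\le n}$ there are finitely many integers $j$ and $G$-maps $\rho_j:V\to V\otimes E$ such that $a\otimes b=\sum_j\rho_j(a_jb)$ for all $a,b\in E$.*

**Proof:** Apply the section to $\mathbf 1\otimes E^*$. This gives finitely many $G$-maps $c^q:E^*\to V$ with $\sum_qc^q(\xi)_qb=\xi(b)\mathbf 1$ for $b\in E$. Let $C$ be the sum of their images.

Choose a locality exponent $N$ valid for all $a\in E$ and $c\in C$. In $V((z))((w))$ we have
$$Y(a,z)Y(c,w)b=(z-w)^{-N}\Big((z-w)^NY(c,w)Y(a,z)b\Big).$$
By locality, the powers of $w$ in the large parentheses are bounded below, uniformly for $a,b\in E$ and $c\in C$. Taking coefficients gives a finite sum
$$a_{-1}c_qb=\sum_{i,j}\gamma^q_{ij}\,c_ia_jb,$$
with integers $\gamma_{ij}^q$ independent of $a,b,c$.

Define $\rho_j(v)\in\operatorname{Hom}(E^*,V)=V\otimes E$ by
$$\rho_j(v)(\xi)=\sum_{q,i}\gamma^q_{ij}\,c^q(\xi)_iv.$$
Each $\rho_j$ is a $G$-map, and $\sum_j\rho_j(a_jb)$ sends $\xi$ to $\sum_qa_{-1}c^q(\xi)_qb=\xi(b)a$. $\square$

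Let $M$ be a finite-dimensional indecomposable $G$-module, so that $\operatorname{End}_GM$ is local. A $G$-map $f:M\to V$ fails to be a split injection exactly when $rf$ lies in the radical of $\operatorname{End}_GM$ for every $G$-map $r:V\to M$. Such $f$ therefore form a $V^G$-submodule of $\operatorname{Hom}_G(M,V)$. The quotient $\overline V_M$ is the multiplicity space of $M$ in $V$. It is nonzero exactly when $M$ is a direct summand of $V$.

**Theorem 4.3** *Let $M$ and $N$ be indecomposable direct summands of the $G$-module $V$.*

*(1) $\overline V_M$ is an irreducible $V^G$-module.*

*(2) If $\overline V_M\cong\overline V_N$, then $M\cong N$.*

*(3) $M^*$ and all indecomposable summands of $M\otimes N$ are direct summands of $V$.*

**Proof:** Let $f:M\to V$ be a split injection with retraction $r$. For any $G$-map $f':M\to V$, Proposition 4.1 realizes $f'r$ on any given $V_{\le n}$ by modes of $V^G$. So $f$ generates $\operatorname{Hom}_G(M,V)$, which proves (1).

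Suppose an isomorphism takes the class of $f$ to the class of $g:N\to V$. Choose a combination $x$ of modes of $V^G$ which agrees with $fr$ on the images of $f$ and $g$. Then $xf=f$, so $xg=frg$ has the same nonzero class as $g$. Hence $rg:N\to M$ is a split injection, which proves (2).

By Proposition 4.1 and Lemma 4.2, $M^*$ and $M\otimes N$ are summands of direct sums of copies of $V$. Part (3) follows from the Krull–Schmidt theorem. $\square$

For the rest of the paper $G$ is a finite group and $k$ has characteristic $p$. For a finite $G$-set $X$, let $k^X$ be the algebra of functions on $X$. We say that $V$ is *of permutation type* if every $V_n$ is a summand of some $k^X$. We say that $V$ is *full* if in addition $k^{G/L}$ is a summand of $V$ for every subgroup $L$.

Full examples exist for every $G$. Take $X=\bigsqcup_LG/L$ and $V=(V^\natural_k)^{\otimes X}$, with $G$ permuting the factors. Then $G$ permutes a tensor basis, and $V_2=(V^\natural_k)_2\otimes k^X$.

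A *$p$-system* on $G$ is a choice of an equivalence relation $\sim$ on each finite $G$-set such that, for every $G$-map $\pi:X\to Y$, the following hold.

(i) If $x\sim x'$ then $\pi x\sim\pi x'$.

(ii) If $B$ is a class in $X$ and $y\sim y'$, then $|B\cap\pi^{-1}(y)|\equiv|B\cap\pi^{-1}(y')|\pmod p$.

For instance, the orbits of a subgroup $K$ form a $p$-system. Applying (i) and (ii) to the inclusions of $G$-orbits shows that a $p$-system is determined by its relations on the sets $G/L$. So $G$ has only finitely many $p$-systems.

Given a $p$-system, put
$$V^{\sim}=\{v\in V\mid\phi(v)\text{ is constant on classes for all }X\text{ and all }\phi\in\operatorname{Hom}_G(V,k^X)\}.$$

**Theorem 4.4** *If $V$ is of permutation type, the intermediate subalgebras are exactly the spaces $V^\sim$, and hence are finite in number. If $V$ is full, the map ${\sim}\mapsto V^\sim$ is a bijection from the $p$-systems on $G$ to the intermediate subalgebras.*

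**Proof:** Given any equivalence relations on the finite $G$-sets, let $\Phi(X)\subset k^X$ consist of the functions which are constant on classes. Conditions (i) and (ii) say that the spaces $\Phi(X)$ are preserved by pullback and by summation over fibres, respectively. The $G$-maps $k^X\to k^Y$ are spanned by the composites of these two operations attached to the $G$-orbits in $X\times Y$. Also, every unital subalgebra of $k^X$ is the algebra of functions constant on the classes of a unique partition. Therefore a $p$-system amounts to a family of unital subalgebras $\Phi(X)\subset k^X$ preserved by all linear $G$-maps.

Let $\sim$ be a $p$-system. An invariant function is the image of $1\in k$ under a $G$-map, so $V^G\subset V^\sim$. Let $a,b\in V^\sim\cap V_{\le n}$. Choose $G$-maps $u:V\to k^X$ and $r:k^X\to V$ such that $ru$ is the identity on $V_{\le n}$. The function $u(a)\otimes u(b)$ on $X\times X$ is a product of two pullbacks, so it lies in $\Phi(X\times X)$. For any $G$-map $\phi:V\to k^Y$, the vector $\phi(a_jb)$ is its image under the $G$-map $f\otimes f'\mapsto\phi\big(r(f)_jr(f')\big)$. Hence $a_jb\in V^\sim$, and $V^\sim$ is an intermediate subalgebra.

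Conversely let $W$ be intermediate, and put
$$\Phi_W(X)=\operatorname{span}\{\phi(w)\mid w\in W,\ \phi\in\operatorname{Hom}_G(V,k^X)\}.$$
These spaces are preserved by linear $G$-maps. They contain the constants, because $k\mathbf 1$ is a summand of $V$. By Lemma 4.2, for $a,b\in W$ we have
$$\phi(a)\otimes\psi(b)=\sum_j(\phi\otimes\psi)\rho_j(a_jb)\in\Phi_W(X\times X).$$
Restricting to the diagonal shows that $\Phi_W(X)$ is a subalgebra. So $\Phi_W$ comes from a $p$-system $\sim$, and clearly $W\subset V^\sim$.

If $v\in V^\sim\cap V_{\le n}$, then $u(v)=\sum_i\phi_i(w_i)$ with $w_i\in W$. Thus $v=\sum_i r\phi_i(w_i)$, and this lies in $W$ by Proposition 4.1. Hence $W=V^\sim$.

Finally suppose that $V$ is full, and let $W=V^\sim$ for a $p$-system with family $\Phi$. By definition $\Phi_W(X)\subset\Phi(X)$. By fullness, the identity of $k^X$ is a finite sum $\sum_i\phi_i\psi_i$ with $G$-maps $\psi_i:k^X\to V$ and $\phi_i:V\to k^X$. Each $\psi_i$ maps $\Phi(X)$ into $V^\sim$. So $\Phi(X)=\Phi_W(X)$, and $W$ determines $\sim$. $\square$

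**Corollary 4.5** *If $G$ is cyclic of order $p^n$ and $V$ is full, the number of intermediate subalgebras is $\sum_{j=0}^n\frac1{j+1}\binom{2j}j$.*

**Proof:** We count $p$-systems. Let $P_i$ be the subgroup of order $p^i$. Every $G$-map between transitive $G$-sets is a composite of translations and projections $G/P_i\to G/P_{i+1}$. So it suffices to impose (i) and (ii) for these maps.

For translations, the conditions say that the relation on $G/P_i$ is congruence modulo $P_{m_i}$ for some $m_i$ with $i\le m_i\le n$. For a projection, (i) says that $m_i\le m_{i+1}$. If $m_i>i$, each class is a union of fibres of size $p$, and (ii) is automatic. If $m_i=i$, the classes are points, and (ii) says that $m_{i+1}=i+1$.

Let $j$ be the least index with $m_j=j$. Then $m_i=i$ for all $i\ge j$. The remaining data form an arbitrary sequence $m_0\le\cdots\le m_{j-1}\le j$ with $m_i>i$. The number of such sequences is the $j$th Catalan number. $\square$
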